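\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cvec}{\mathbf{Vec}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Decomposition by commuting idempotents]{Decomposition of persistence modules by commuting idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe that a pointwise finite-dimensional persistence module over a small category is the direct sum of the joint eigenspaces of any maximal set of commuting idempotent endomorphisms, and that the non-zero eigenspaces are indecomposable. This reduces the decomposition theorem of Botnan and Crawley-Boevey to simultaneous diagonalization and Fitting's lemma. As applications we give short derivations of the interval and block decomposition theorems.
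\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$ and a small category $\cC$. A \emph{persistence module} is a functor $M$ from $\cC$ to the category $\cvec$ of $k$-vector spaces. It is called \emph{pointwise finite-dimensional} when $\dim M_x<\infty$ for all objects $x$.

Such functors occur throughout topological data analysis. The homology of the sublevel sets of a real-valued function is a persistence module over $\R$, and its barcode lists the indecomposable summands. Interlevel sets and vector-valued functions lead to other indexing categories, so one wants to know that decompositions into indecomposables exist for arbitrary $\cC$. The survey \cite{BBS} gives further background.

\subsection{Contributions}
Our purpose is to simplify the proof of the main theorem of Botnan and Crawley-Boevey \cite[Theorem 1.1]{BCB}.

\begin{thm}\label{t:main}
If $M\colon\cC\to\cvec$ is pointwise finite-dimensional, then $M$ is a direct sum of indecomposable submodules, and each of these has a local endomorphism ring.
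\end{thm}

As explained in \cite{BCB}, the theorem follows from the theory of $\Sigma$-pure-injective objects \cite[\S3.2]{CB94}, and a proof is sketched by Gabriel and Roiter \cite[\S3.6]{GR}. Bennett-Tennenhaus and Rock \cite{BR} have recently used purity to extend it to representations of species.

The closest argument to ours is the direct proof in \cite[\S3]{BCB}, inspired by work of Ringel, which applies Zorn's lemma to the decompositions of $M$ ordered by refinement. Its difficulty lies in bounding a chain. One forms the inverse limit of the sets of summands, intersects the summands along each element of that limit, and proves by separate arguments that these intersections are independent and that they span. Gan and Upegui Keagy \cite[\S3]{GU} work instead with partial decompositions together with a complement. They also need a limiting argument for chains, and their criterion assumes that summands of the desired kind can already be split off.

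We apply Zorn's lemma to \emph{sets of commuting idempotents, ordered by inclusion}. A chain is then bounded by its union, so no limit of decompositions has to be constructed. A single decomposition appears, namely the one into joint eigenspaces, and maximality says at once that it cannot be refined. The complete proof is in Section~\ref{s:main}. It uses only the definitions and Zorn's lemma, and it includes proofs of the two facts from linear algebra that it needs.

The last two sections are applications. They recover Theorems 1.2 and 1.3 of \cite{BCB}, which in turn extend results of Crawley-Boevey \cite{CB15} and of Cochoy and Oudot \cite{CO}.

\begin{thm}\label{t:interval}
Over a totally ordered set, every pointwise finite-dimensional persistence module is a direct sum of interval modules.
\end{thm}

\begin{thm}\label{t:block}
If $S$ and $T$ are totally ordered, then every middle exact, pointwise finite-dimensional persistence module over $S\times T$ is a direct sum of block modules.
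\end{thm}

\begin{rem}
The ingredients of Section~\ref{s:main} are classical. The use of Fitting's lemma to obtain local endomorphism rings is the same as in \cite{BCB}. The eigenspace construction is modelled on the weight decomposition of a finite-dimensional module under a maximal split torus of automorphisms. Our contribution is to use it for the existence part of Theorem~\ref{t:main}, and we know of no earlier proof along these lines.

In Section~\ref{s:interval} we use the chain of images at a point, as do \cite{CB15,GU}. Section~\ref{s:block} takes its initial case distinction, and the idea of extending a morphism one rectangle at a time, from \cite[\S5]{BCB}. Unlike that proof, it needs no classification of representations of zigzags.
\end{rem}

\section{Preliminaries}
Morphisms of persistence modules are natural transformations. Kernels, images, direct sums, intersections and increasing unions of submodules are all formed pointwise, and a morphism is invertible exactly when all of its components are. A module $M\neq0$ is \emph{indecomposable} if $M=N\oplus N'$ forces $N=0$ or $N'=0$. A non-zero ring is \emph{local} if, for each element $\theta$, at least one of $\theta$ and $1-\theta$ is a unit.

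The rest of this section is needed only for the applications.

\subsection{Posets}
Let $M$ be a persistence module over a poset $P$, with structure maps $M_{qp}\colon M_p\to M_q$ for $p\le q$. A subset of $P$ is an \emph{ideal} if it is closed downwards and a \emph{filter} if it is closed upwards. It is \emph{convex} if it contains everything between any two of its elements, and \emph{directed} if it contains an upper bound for any two of them. For convex $I$, the module $k_I$ equals $k$ on $I$ and $0$ elsewhere, with identity maps inside $I$. When $P$ is totally ordered, a non-empty convex $I$ is an \emph{interval} and $k_I$ is an \emph{interval module}.

Taking dual spaces gives an exact duality $D$ between pointwise finite-dimensional modules over $P$ and over $P^{\rm op}$. It preserves indecomposability, and $Dk_I\cong k_I$.

A \emph{section} of $M$ over $U\subseteq P$ is a family of vectors $m_p\in M_p$, for $p\in U$, such that $M_{qp}m_p=m_q$ whenever $p\le q$ in $U$. The following is a standard form of linear compactness.

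\begin{lem}\label{l:compact}
Let $M$ be pointwise finite-dimensional and let $m$ be a section over $U$. Suppose that every finite $F\subseteq P$ carries a section which agrees with $m$ on $F\cap U$. Then $m$ extends to a section over $P$.
\end{lem}
\begin{proof}
The space $\prod_p M_p$ is the dual of $W=\bigoplus_p M_p^*$. In coordinates, the conditions for $\xi\in W^*$ to be a section extending $m$ are equations $\xi(w_i)=c_i$, with $w_i\in W$ and $c_i\in k$. Any finitely many of these have a common solution. Hence $w_i\mapsto c_i$ is a well-defined linear form on the span of the $w_i$, and any extension of it to $W$ solves all of the equations.
\end{proof}

The next lemma slightly extends \cite[Lemma 2.1]{BCB}, by the same argument.

\begin{lem}\label{l:split}
Let $I\subseteq P$ be non-empty, convex and directed. Suppose that for every $p\notin I$ lying below an element of $I$, there is some $q\in I$ with $q\ge p$ and $M_{qp}=0$. (This is vacuous if $I$ is an ideal.) Then every monomorphism $f\colon k_I\to M$ has a left inverse.
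\end{lem}
\begin{proof}
As $I$ is directed, the vectors $f_p(1)$ all represent the same non-zero element of $\varinjlim_{p\in I}M_p$. Choose a linear form sending this element to $1$. Let $g_p$ be the induced form on $M_p$ for $p\in I$, and let $g_p=0$ otherwise. Naturality of $g$ needs checking only for $p\le r$ with $p\notin I$ and $r\in I$. Take $q$ as in the hypothesis and $u\in I$ with $u\ge q,r$. Then $g_rM_{rp}=g_uM_{up}=g_qM_{qp}=0$. Thus $g$ is a morphism, and $gf=1$.
\end{proof}

\section{Decomposition}\label{s:main}
This section contains the whole proof of Theorem~\ref{t:main}. We begin with the two standard facts: Fitting's lemma and simultaneous diagonalization.

\begin{lem}\label{l:fitting}
If $N$ is pointwise finite-dimensional and indecomposable, then $\End(N)$ is local.
\end{lem}
\begin{proof}
Given $\theta\in\End(N)$, consider the submodules $K=\bigcup_n\Ker\theta^n$ and $L=\bigcap_n\Ima\theta^n$. For fixed $x$ and large $n$ we have $K_x=\Ker\theta_x^n=\Ker\theta_x^{2n}$ and $L_x=\Ima\theta_x^n$. These subspaces therefore meet in zero and have complementary dimensions. Hence $N=K\oplus L$, so $K=0$ or $K=N$. In the first case $\theta$ is injective. In the second case $1-\theta$ is injective, since a vector fixed by $\theta$ and killed by a power of $\theta$ is zero. As each $N_x$ is finite-dimensional, an injective endomorphism is invertible.
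\end{proof}

\begin{lem}\label{l:diag}
Let the elements of a set $E$ act on a finite-dimensional vector space $V$ as commuting idempotent linear maps. For a function $\chi\colon E\to\{0,1\}$ put
\[
V^\chi=\{v\in V\mid ev=\chi(e)v\text{ for all }e\in E\}.
\]
Then $V=\bigoplus_\chi V^\chi$.
\end{lem}
\begin{proof}
If each $e$ acts as $0$ or $1$, then one $V^\chi$ equals $V$ and the others are zero. Otherwise some $e$ gives a decomposition $V=\Ker e\oplus\Ima e$ into two proper subspaces, both stable under $E$. Then $V^\chi=(\Ker e)^\chi\oplus(\Ima e)^\chi$ for all $\chi$, and we conclude by induction on $\dim V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The union of a chain of sets of pairwise commuting idempotents in $\End(M)$ is again such a set, so Zorn's lemma provides a maximal one, say $E$. For $\chi\colon E\to\{0,1\}$ define the submodule
\[
M^\chi=\bigcap_{e\in E}\Ker\bigl(e-\chi(e)\bigr).
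\]
Lemma~\ref{l:diag}, applied to each $M_x$, gives $M=\bigoplus_\chi M^\chi$.

Suppose that $M^\chi=N\oplus N'$, and let $\pi\in\End(M)$ be the projection onto $N$ in the decomposition
\[
M=N\oplus N'\oplus\bigoplus_{\psi\neq\chi}M^\psi .
\]
Every $e\in E$ acts as a scalar on each of these summands, and so commutes with $\pi$. By maximality, $\pi\in E$. Therefore $\pi$ acts on $M^\chi$ as the scalar $\chi(\pi)\in\{0,1\}$, which means that $N=0$ or $N'=0$. Thus each non-zero $M^\chi$ is indecomposable, and its endomorphism ring is local by Lemma~\ref{l:fitting}.
\end{proof}

\begin{rem}
With length in place of dimension, the same proof applies to functors from $\cC$ to the modules of finite length over any ring.
\end{rem}

\section{Decomposition into interval modules}\label{s:interval}
\begin{proof}[Proof of Theorem~\ref{t:interval}]
Theorem~\ref{t:main} lets us assume that $M$ is indecomposable. Choose $x$ with $M_x\ne0$. The non-zero subspaces of the form $\Ima M_{xs}$, with $s\le x$, form a finite chain, so they have a common vector $v\neq0$. The set
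\[
I=\{s\le x\mid M_{xs}\ne0\}\cup\{t\ge x\mid M_{tx}v\ne0\}
\]
is an interval containing $x$.

A finite subset of $I$ containing $x$ carries a section with value $v$ at $x$: lift $v$ to the least element of the subset and apply the structure maps. By Lemma~\ref{l:compact} there is a section $m$ over $I$ with $m_x=v$. Each $m_s$ is non-zero, and it maps to zero in $M_t$ whenever $t>s$ and $t\notin I$. Hence $m$ defines a monomorphism $k_I\to M$. If $s\notin I$ lies below an element of $I$, then $s<x$ and $M_{xs}=0$. The monomorphism therefore splits by Lemma~\ref{l:split}, and $M\cong k_I$.
\end{proof}

\section{Decomposition into block modules}\label{s:block}
We turn to Theorem~\ref{t:block}, and write $P=S\times T$. A \emph{square} consists of points $a=(x,y)$, $b=(x,y')$, $c=(x',y)$ and $d=(x',y')$ with $x\le x'$ and $y\le y'$.

\begin{dfn}
A module $M$ over $P$ is \emph{middle exact} if, for every square, any two vectors in $M_b$ and $M_c$ with the same image in $M_d$ have a common preimage in $M_a$. A \emph{block} is a product $A\times B$ of intervals such that both are ideals, or both are filters, or $A=S$, or $B=T$. The corresponding module $k_{A\times B}$ is a \emph{block module}.
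\end{dfn}

The first condition is exactness of the complex $M_a\to M_b\oplus M_c\to M_d$ associated with the square. Hence middle exact modules, like block modules, are preserved by $D$ and by interchanging $S$ and $T$. From now on $M$ is pointwise finite-dimensional and middle exact.

\begin{lem}\label{l:extend}
Let $(x',y')\in P$, and let $U$ be a filter containing every $(s,t)$ with $s\ge x'$ or $t\ge y'$. Then each section of $M$ over $U$ extends to $P$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:compact} it is enough to extend the section from $U\cap G$ to $G$, where $G$ is a product of finite subsets of $S$ and $T$ and contains $(x',y')$. We add one point at a time, always taking a maximal point $p\in G$ at which the section is undefined. Since $p\notin U$, it has an immediate neighbour in $G$ above it and another to its right. The values at these neighbours have the same image at the fourth corner of the square, so they have a common preimage $m_p$. Every point of $G$ greater than $p$ is greater than or equal to one of the two neighbours, so the enlarged family is again a section.
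\end{proof}

\begin{lem}\label{l:death}
If $\Ker M_{ba}\cap\Ker M_{ca}\ne0$ for some square, then a block module is a direct summand of $M$.
\end{lem}
\begin{proof}
The subspaces $K_t=\Ker M_{(x,t),a}\cap\Ker M_{ca}$, for $t\ge y$, form a finite chain, and $K_{y'}\neq0$. Choose $v\ne0$ lying in every non-zero $K_t$, and write $v_p=M_{pa}v$ for $p\ge a$. The sets
\[
A=S\setminus\{s\ge x\mid v_{(s,y)}=0\},\qquad
B=T\setminus\{t\ge y\mid v_{(x,t)}=0\}
\]
are ideals with $x'\notin A$ and $y'\notin B$. The block $I=A\times B$ contains $a$, and $v_p=0$ for all $p\ge a$ outside $I$.

Suppose that $v_p=0$ for some $p=(s,t)\ge a$ inside $I$. Middle exactness gives $w\in M_a$ with image $v_{(s,y)}\neq0$ at $(s,y)$ and image $0$ at $(x,t)$. As $s<x'$, we have $M_{ca}w=v_c=0$, and so $0\neq w\in K_t$. Then $v\in K_t$, contrary to $t\in B$. Thus $v_p\ne0$ for all $p\ge a$ in $I$.

The vectors $v_p$ for $p\ge a$, together with the zero vectors outside $I$, form a section over the filter $\{p\mid p\ge a\}\cup(P\setminus I)$. Extend it to $P$ by Lemma~\ref{l:extend}. The extension is non-zero at each $p\in I$, because $p$ and $a$ have an upper bound in $I$. It therefore defines a monomorphism $k_I\to M$, which splits by Lemma~\ref{l:split}.
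\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:block}]
Using Theorem~\ref{t:main}, assume that $M$ is indecomposable. We need only find a block summand. By Lemma~\ref{l:death} we may also assume that
\begin{equation}\label{e:ker}
\Ker M_{ba}\cap\Ker M_{ca}=0\quad\text{for every square,}
\end{equation}
and that the same holds for $DM$.

Suppose first that all structure maps are bijective. Take $a\in P$ and $0\ne v\in M_a$. The vector $M_{rp}^{-1}M_{ra}v\in M_p$ does not depend on the choice of $r\ge a,p$. These vectors define a monomorphism $k_P\to M$, which splits by Lemma~\ref{l:split}.

Otherwise, after interchanging $S$ and $T$ and dualizing if necessary, some row $R=M|_{S\times\{y\}}$ has a structure map which is not injective. By Theorem~\ref{t:interval} there are an interval $J\subseteq S$ with a strict upper bound $x'$, and morphisms $f\colon k_J\to R$ and $g\colon R\to k_J$ with $gf=1$.

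Let $S'$ be the filter of $S$ generated by $J$. Put $m_{(s,t)}=M_{(s,t),(s,y)}f_s(1)$ for $s\in J$ and $t\ge y$, and put $m_{(s,t)}=0$ for $s\in S'\setminus J$ and all $t$. By Lemma~\ref{l:extend}, applied to $S'\times T$ and the point $(x',y)$, this section extends to $S'\times T$. We obtain a morphism $\tilde f\colon k_{J\times T}\to M$ extending $f$. There are now two cases.

If $J$ is an ideal, we check that $\tilde f$ is a monomorphism. For $s\in J$ the vector $m_{(s,y)}$ is non-zero, and hence so is $m_{(s,t)}$ for $t\le y$. Since $m_{(s,y)}$ maps to zero at $(x',y)$, condition \eqref{e:ker} shows that $m_{(s,t)}\ne0$ for $t\ge y$ as well. Thus $\tilde f$ splits by Lemma~\ref{l:split}.

If $J$ is not an ideal, it has a strict lower bound. The construction of $\tilde f$ then applies to $DM$ and $Dg$, and dualizing back gives $\tilde g\colon M\to k_{J\times T}$ extending $g$. The endomorphism $\tilde g\tilde f$ of $k_{J\times T}$ is the identity on the row $J\times\{y\}$, and hence, by naturality, on every column.

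In both cases the block module $k_{J\times T}$ is a summand of $M$.
\end{proof}

\end{document}
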